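\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_p}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\pd}{pd}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gh}{gh}

\begin{document}

\title{Failure of Tor-rigidity over hypersurfaces and applications}
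\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct a normal local hypersurface $R$ of mixed characteristic $(0,p)$, a module $X$ of projective dimension two and a module $Y$ of finite length such that $\Tor_1^R(X,Y)=0$ and $\Tor_2^R(X,Y)\neq 0$. Thus the rigidity conjecture, which holds over all regular local rings, already fails in codimension one. It follows that the rigidity theorems of Lichtenbaum, Huneke--Wiegand and Dao do not extend to hypersurfaces in ramified regular local rings. We also obtain non-rigid pairs in which both modules have finite projective dimension, and torsion-free tensor products of such modules which are not Tor-independent.
\end{abstract}

\maketitle

\section{Introduction}

This article settles the rigidity problem for $\Tor$ over hypersurfaces. A pair $(M,N)$ of finitely generated modules over a local ring $R$ is \emph{rigid} if $\Tor_i^R(M,N)=0$ implies $\Tor_j^R(M,N)=0$ for all $j\geq i$. In 1961 Auslander \cite{Au} proved that every pair is rigid over an unramified regular local ring, and in 1966 Lichtenbaum \cite{Li} extended this to all regular local rings. The rigidity conjecture (see \cite{PS}) predicted the same over any local ring, as long as one module has finite projective dimension. Heitmann \cite{He} disproved it in 1993, over a ring carrying a generic resolution.

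Over a hypersurface $R=Q/(h)$, with $Q$ regular, the evidence has been positive. Lichtenbaum \cite{Li} proved rigidity when one module has finite projective dimension, and Huneke and Wiegand \cite{HW} proved it when one module has finite length. Dao \cite{Da1} explained both results by showing that $(M,N)$ is rigid whenever Hochster's function \cite{Ho2}
$$\theta^R(M,N)=\ell(\Tor_{2e+2}^R(M,N))-\ell(\Tor_{2e+1}^R(M,N)),\qquad e\gg0,$$
is defined and vanishes. In \cite{Da2} he introduced the function $\eta^R$ and used it to carry this criterion to complete intersections; see \cite{CW} for a survey.

All of these theorems assume that $R$ is \emph{admissible}, that is, that the completion of $Q$ is a power series ring over a field or a discrete valuation ring. The hypothesis is needed to apply results of Lichtenbaum and Hochster \cite{Li,Ho3} on partial Euler characteristics. There were good reasons to regard it as technical. Rigidity holds over ramified regular local rings, and so does the positivity of Serre's intersection multiplicity, as has recently been proved \cite{OA,Ma,La}.

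We show that the hypothesis cannot be removed from any of them.

\begin{mainthm}
For every prime $p$ there are a regular local ring $Q$ with residue field $\FF_p$, a normal hypersurface domain $R=Q/(h)$, and finitely generated $R$-modules $X,Y$ such that
$$\pd_RX=2,\qquad \ell(Y)<\infty,\qquad \Tor_1^R(X,Y)=0,\qquad \Tor_2^R(X,Y)\neq0.$$
\end{mainthm}

We know of no earlier counterexample over a hypersurface. Neither the codimension nor the projective dimension can be lowered. The gap cannot be lengthened either, since over any hypersurface two consecutive vanishing $\Tor$ modules force all later ones to vanish \cite{Mu,Li}.

Our regular ring is a localization of $P/(p-G)$, where $P$ is a polynomial ring over $\ZZ$. We first construct a module $M$ of finite length and a module $N$ of small dimension with $\Tor_1^R(M,N)=0$, and then dualize. The construction has two parts. The first is arithmetic: it produces a relation modulo powers of the annihilator of $N$ which would be impossible if one could differentiate with respect to $p$. The second is linear algebra: it produces $M$ so that the equation $h$ accounts for all of $\Tor_1^Q(M,N)$ except for classes which this relation kills.

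The arithmetic part uses the polynomial $\frac1p\bigl(\sum x_i^qy_i^q-(\sum x_iy_i)^q\bigr)$. Polynomials of this kind are behind Hochster's non-liftable modules \cite{Ho1} and Singh's $p$-torsion classes in local cohomology \cite{Si}. What we need in addition is that it can be detected on a module which is free over the variables $y_i$, with control that is uniform in $q$.

Section \ref{prelim} contains the homological preliminaries. Sections \ref{arith} and \ref{linear} carry out the two parts of the construction, and Section \ref{main} combines them. In Section \ref{apps} we give applications to tensor products and pose two questions.

\section{Notation and preliminary results}\label{prelim}

Rings are commutative and Noetherian. We write $\ell$ for length, $(-)^*$ for $\Hom_R(-,R)$ and $(-)^\vee$ for the Matlis dual. For a list of variables $z$, the ideal they generate is $(z)$. If $\fb$ is an ideal of a ring $C$ and $W$ is a $C$-module, we identify
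$$\Tor_1^C(W,C/\fb)=\ker(\fb\tensor_CW\to W).$$
We start with two known results.

\begin{prop}[see {\cite[Section 2]{Da2}}]\label{les}
Let $h$ be a nonzerodivisor of $Q$, let $R=Q/(h)$, and let $M,N$ be $R$-modules. For every $i\geq1$ there is an exact sequence
$$\Tor_{i-1}^R(M,N)\to\Tor_i^Q(M,N)\to\Tor_i^R(M,N).$$
\end{prop}

\begin{thm}[{\cite{Li}}]\label{regular}
Every pair of finitely generated modules over a regular local ring is rigid.
\end{thm}

The next lemma requires no flatness, which will be essential.

\begin{lem}\label{change}
Let $C\to R$ be a ring homomorphism, $W$ a $C$-module and $M=W\tensor_CR$. For every $R$-module $N$, the natural map $\Tor_1^C(W,N)\to\Tor_1^R(M,N)$ is surjective. If $\fb\subseteq C$ and $\fa\subseteq R$ are ideals with $\fb R\subseteq\fa$, then the natural map $\Tor_1^C(W,C/\fb)\to\Tor_1^R(M,R/\fa)$ is induced by $\fb\tensor_CW\to\fa\tensor_RM$.
\end{lem}

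\begin{proof}
Write $W=F/U$ with $F$ free, and let $U'$ be the image of $U\tensor_CR$ in $F\tensor_CR$. The two $\Tor$ modules are the kernels of the maps from $U\tensor_CN$ and $U'\tensor_RN$ to $F\tensor_CN$. Since $U\tensor_CN\to U'\tensor_RN$ is onto, the first assertion follows. For the second, use $\fb\tensor_CW=\fb F/\fb U$ and its analogue over $R$.
\end{proof}

Modules of finite projective dimension will be obtained from the transpose of Auslander and Bridger \cite{ABr}.

\begin{lem}\label{transpose}
Let $R$ be a Cohen-Macaulay local ring and $i\geq1$. Let $M,N$ be nonzero finitely generated modules such that
$$\ell(M)<\infty,\qquad \dim N\leq\dim R-i-2,\qquad \Tor_1^R(M,N)=0.$$
Then there is a finitely generated torsion-free module $X$ with $\pd_RX=i+1$ such that $\Tor_i^R(X,M^\vee)=0$ and $\Tor_{i+1}^R(X,M^\vee)\neq0$.
\end{lem}

\begin{proof}
Let $F$ be a minimal free resolution of $N$ and put $X=\coker(F_i^*\to F_{i+1}^*)$. As $\Ext^j_R(N,R)=0$ for $j\leq i+1$, the module $X$ embeds in $F_{i+2}^*$ and has the free resolution
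$$0\to F_0^*\to F_1^*\to\cdots\to F_{i+1}^*\to X\to0.$$
Since $F^*\tensor_RM^\vee\cong(F\tensor_RM)^\vee$, we get $\Tor_i^R(X,M^\vee)\cong\Tor_1^R(M,N)^\vee=0$ and $\Tor_{i+1}^R(X,M^\vee)\cong(M\tensor_RN)^\vee\neq0$.
\end{proof}

\section{Commuting matrices and a relation involving $p$}\label{arith}

In this section $p$ is a prime, $q\geq p^4$ is a power of $p$, and
$$b=q-q/p^4,\qquad \delta(s,t)=\frac{(s+t)^q-s^q-t^q}{p}\in\ZZ[s,t].$$
In variables $x_i,x_i',y_i$, $1\leq i\leq4$, consider the integer polynomials
$$g=\sum_i x_iy_i,\qquad \lambda=\frac{\sum_i x_i^qy_i^q-g^q}{p},\qquad g'=\lambda+\sum_i x_i'y_i^q.$$
They satisfy
\begin{equation}\label{ghost}
g^q+pg'=\sum_i y_i^q(x_i^q+px_i').
\end{equation}
We want commuting matrices on which $g$ and all $x_i^q+px_i'$ vanish, while $g'$ is a prescribed nonzero scalar. Two lemmas prepare for this.

\begin{lem}\label{twovar}
Let $m=q-q/p^3$. Then $\delta(s,t)\notin(s^m,t^m,(s+t)^m)$ in $\FF_p[s,t]$.
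\end{lem}

\begin{proof}
Put $S=s^{q/p^3}$ and $T=t^{q/p^3}$. Since $(s+t)^q\equiv(s^{q/p}+t^{q/p})^p$ modulo $p^2$, in $\FF_p[s,t]$ we have
$$\delta=\sum_{0<j<p}\frac1p\binom pj S^{jp^2}T^{p^3-jp^2}.$$
By faithful flatness it suffices to show that $\delta\notin(S^{p^3-1},T^{p^3-1},(S+T)^{p^3-1})$ in $\FF_p[S,T]$. Work modulo $(S^{p^3-1},T^{p^3-1})$. There $(S+T)^{p^3}=0$, so the ideal is spanned in degree $p^3$ by $S(S+T)^{p^3-1}$. This form involves the monomial $S^2T^{p^3-2}$. The form $\delta$ does not, and it is nonzero because it involves $S^{p^2}T^{p^3-p^2}$.
\end{proof}

Let $\omega=(\omega_{ij})$ be a generic alternating $4\times4$ matrix and set $\xi_i=\sum_j\omega_{ij}y_j$, so that $\sum\xi_iy_i=0$. Grade $\FF_p[y,\omega]$ by the degree in $\omega$, and let $(\xi)_q$ be the degree $q$ part of the ideal $(\xi_1,\dots,\xi_4)$.

\begin{lem}\label{functional}
There is an $\FF_p[y]$-linear map $\phi:(\xi)_q\to\FF_p[y]$ such that
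$$\phi(\lambda(\xi,y))=(y_1y_2y_3y_4)^b\qquad\text{and}\qquad\phi(\xi_i^q)=0\ \text{ for all } i.$$
\end{lem}

\begin{proof}
Put $w_{ij}=\omega_{ij}y_iy_j$ and $a_i=\xi_iy_i=\sum_jw_{ij}$. Let $V$ be the degree $q$ part of the ideal $(a_1,\dots,a_4)$ of $\FF_p[w]$. For a monomial $w^\beta$, let $d_j(\beta)$ be its total degree in the three variables having $j$ as an index. Let $V_j\subseteq V$ consist of the forms all of whose monomials satisfy $d_j>b$. Note that $\lambda(\xi,y)\in V$. We claim that
\begin{equation}\label{notin}
\lambda(\xi,y)\notin V_1+V_2+V_3+V_4.
\end{equation}

Let $\mu_i=(a_i^q-\sum_jw_{ij}^q)/p$, computed over $\ZZ$. Every monomial of $\mu_i$ has $d_i=q$. Since $\sum a_i=0$, the difference $\lambda(\xi,y)-\sum\mu_i$ is a linear combination of the $w_{ij}^q$. Suppose that $\lambda(\xi,y)=\sum f_j$ with $f_j\in V_j$. A monomial of degree $q$ with $d_1>b$ and $d_j>b$, where $j\neq1$, has degree more than $2b-q\geq m$ in $w_{1j}$. Comparing the terms with $d_1>b$, we therefore find
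$$\mu_1-f_1\in(w_{12}^m,w_{13}^m,w_{14}^m).$$
Now substitute $w_{12}=w_{24}=s$, $w_{13}=w_{34}=t$, $w_{14}=-s-t$ and $w_{23}=0$. All the $a_i$ become zero, and so does $f_1$. The form $\mu_1$ becomes $\delta(s,t)$ modulo $(s^q,t^q)$. This contradicts Lemma \ref{twovar} and proves \eqref{notin}.

Choose a linear form $\gamma:V\to\FF_p$ which vanishes on every $V_j$ and takes the value $1$ on $\lambda(\xi,y)$. After inverting the $y_i$, the module $(\xi)_q$ becomes $V\tensor\FF_p[y^{\pm1}]$. Define $\phi=(y_1y_2y_3y_4)^b(\gamma\tensor1)$. On the generators $\xi_i\omega^\beta$, $|\beta|=q-1$, its value is
$$\phi(\xi_i\omega^\beta)=\gamma(a_iw^\beta)\,y_i^{-1}\prod_jy_j^{b-d_j(\beta)}.$$
If the total exponent of $y_j$ is negative, then $a_iw^\beta\in V_j$ and the value is zero. Hence $\phi$ takes values in $\FF_p[y]$. Finally $\phi(\xi_i^q)=0$ because $a_i^q\in V_i$.
\end{proof}

We use a variant of Witt vectors of length two. For a ring $A$, let $\WW(A)$ be the set $A\times A$ with the operations
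$$(s,s')+(t,t')=(s+t,\ s'+t'-\delta(s,t)),\qquad [y](s,s')=(ys,y^qs').$$
This is an abelian group, each $[y]$ is an endomorphism, and $\gh(s,s')=s^q+ps'$ is additive. (It is enough to check these identities over rings without $p$-torsion, where $(s,s')$ is determined by $s$ and $\gh(s,s')$.) By \eqref{ghost},
$$\sum_i[y_i](x_i,x_i')=(g,g').$$

\begin{prop}\label{matrices}
There are commuting nilpotent square matrices $x_i,x_i'$, $1\leq i\leq4$, of positive size over the ring $\ZZ[y_1,\dots,y_4,\iota]/(p\iota,\iota^2)$ which satisfy
$$g=0,\qquad x_i^q+px_i'=0,\qquad g'=(y_1y_2y_3y_4)^b\,\iota\cdot\mathrm{Id}.$$
\end{prop}

\begin{proof}
The coefficient ring is the fiber product of $\ZZ[y]$ and $\FF_p[y,\iota]/(\iota^2)$ over $\FF_p[y]$. So it suffices to find solutions over these two rings with the same reduction to $\FF_p[y]$.

\emph{The solution over $\ZZ[y]$.} The ring
$$\cO=\ZZ[\Omega_{ij},\Omega_{ij}':1\leq i<j\leq4]/(\Omega_{ij}^q+p\Omega_{ij}',\ (\Omega_{ij}')^q)$$
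is finite free over $\ZZ$, and its generators are nilpotent. In $\WW(\cO)$ put $O_{ij}=(\Omega_{ij},\Omega'_{ij})$ and $O_{ji}=-O_{ij}$ for $i<j$. Let $X_i=\sum_{j\neq i}[y_j]O_{ij}$. Then $\sum[y_i]X_i=0$ and $\gh(X_i)=0$. So multiplication by the components of the $X_i$ on $\cO[y]$ is a solution over $\ZZ[y]$.

\emph{The solution in characteristic $p$.} Let $E$ be the $\FF_p$-dual of $\FF_p[\omega]/(\omega)^q$, with socle generator $e$ dual to $1$. On $N_0=\FF_p[y]n\oplus E[y]$ define $\FF_p[y]$-linear operators $\tilde x_i$ as follows. On $E[y]$, the operator $\tilde x_i$ is multiplication by $\xi_i$. The element $\tilde x_in\in E[y]$ is the functional which sends a form $f$ of degree $q-1$ to $\phi(\xi_if)$ and vanishes in lower degrees.

For $1\leq j\leq q$, the element $\tilde x_{i_1}\cdots\tilde x_{i_j}n$ is the functional $f\mapsto\phi(\xi_{i_1}\cdots\xi_{i_j}f)$ on forms of degree $q-j$. Hence the $\tilde x_i$ commute, $\sum\tilde x_iy_i=0$ and $\tilde x_i^q=0$. Moreover $\lambda(\tilde x,y)$ kills $E[y]$ and sends $n$ to $(y_1y_2y_3y_4)^be$.

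Let $\bar\cO=\cO/p\cO$. On $N_0\tensor_{\FF_p}\bar\cO$ consider the pairs of commuting nilpotent operators
$$\tilde X_i=(\tilde x_i,0)+X_i,$$
the sum being taken in $\WW$. They satisfy
\begin{equation}\label{twisted}
\gh(\tilde X_i)=0,\qquad\sum_i[y_i]\tilde X_i=(0,\lambda(\tilde x,y)).
\end{equation}
Put $\tilde O_{ij}=(\omega_{ij},0)+O_{ij}$ and $\tilde O_{ji}=-\tilde O_{ij}$ for $i<j$. Since forms of degree $q$ in $\omega$ kill $E$, on the submodule $E[y]\tensor\bar\cO$ we have
$$\tilde X_i=\sum_{j\neq i}[y_j]\tilde O_{ij}.$$
The components of the $\tilde O_{ij}$ have vanishing $q$-th powers, so they define a new $\bar\cO$-module structure on $E\tensor\bar\cO$. For this structure $e\tensor\bar\cO$ is a free submodule of rank one. The ring $\bar\cO$ is an Artinian complete intersection, hence self-injective, so this submodule has a complement $E'$. Then $E'[y]$ is stable under the components of all $\tilde X_i$.

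Identify the quotient
$$(N_0\tensor\bar\cO)/E'[y]=(n\tensor\bar\cO[y])\oplus(e\tensor\bar\cO[y])$$
with $\bar\cO[y,\iota]/(\iota^2)$ by $n\mapsto1$ and $e\mapsto\iota$. The induced operators are block triangular, and $\tilde X_i$ acts as $X_i$ in both diagonal blocks. Thus they commute with $\iota$ and reduce to $X_i$ modulo $\iota$. By \eqref{twisted} they are the required solution.
\end{proof}

We now replace $(y_1y_2y_3y_4)^b$ by all monomials of a fixed degree. The following notation stays in force for the rest of the paper. Put $c=16(p-1)$ and let $k\geq c$. Take variables $u_{ij}$ and $\iota_j$ for $1\leq i\leq c$, $1\leq j\leq2k$, set $v_{ij}=u_{ij}^{q/p}$, and define ideals of $\ZZ[u]$ by
$$K=(v)^c,\qquad J=(v_{ij}^2:i,j)+(v)^{c+k}.$$
It is important that $c$ does not depend on $q$.

\begin{lem}\label{polar}
Every product of $c$ distinct elements $v_{ij}$ is congruent modulo $(p)+J$ to a sum of $2^c$ terms $\pm(y_1y_2y_3y_4)^b$, in each of which $y_1,\dots,y_4$ are elements of $\ZZ[u]$ with $y_i^q\in(p)+J$.
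\end{lem}

\begin{proof}
Every $y\in(u)$ has $y^q\in(p)+J$. So it is enough to write a product of $4(p-1)$ distinct $v$'s as a signed sum of $2^{4(p-1)}$ powers $y^b$ with $y\in(u)$. Relabel the variables involved as $u_{r,l}$, where $1\leq r\leq4$ and $1\leq l\leq p-1$, and put $m_{r,l}=u_{r,l}^{p^{r-1}}$. For a set $T$ of these monomials let $y_T$ be their sum. Modulo $p$,
$$y_T^b=\prod_{r'=1}^4\Bigl(\sum_{m\in T}m^{q/p^{r'}}\Bigr)^{p-1}.$$
This product has $4(p-1)$ factors. By inclusion and exclusion, $\sum_T(-1)^{|T|}y_T^b$ is the sum of those terms of the expansion which use each $m_{r,l}$ exactly once. If $m_{r,l}$ is used in a factor with $r'<r$, the term is divisible by $v_{r,l}^2$. So only the terms with $r'=r$ throughout survive modulo $J$. Their sum is $((p-1)!)^4\prod v_{r,l}$, which is $\prod v_{r,l}$ modulo $p$.
\end{proof}

\begin{cor}\label{relation}
Let $r=2^{c+1}k(2kc)^c$. There are a polynomial ring $P_1$ over $\ZZ[u,\iota]$ in at most $8r$ further variables, and a nonzero $P_1$-module $N_1$ with annihilator $I$, such that:
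\begin{enumerate}
\item $N_1$ is a finite free module over $D_1=\ZZ[u,\iota]/(p\iota_j,\iota_j^2:j)$, and the further variables act nilpotently on it.
\item There is a set $Z\subseteq I$ with at most $2r$ elements such that
$$p\,\iota_jK\subseteq(z^q,\,pz:z\in Z)+JI\qquad\text{for all } j.$$
\end{enumerate}
\end{cor}

\begin{proof}
Consider the triples formed by an index $j$, a product $\rho$ of $c$ distinct $v$'s, and one of the terms $\pm(y_1y_2y_3y_4)^b$ attached to $\rho$ by Lemma \ref{polar}. There are at most $r$ triples. For each of them adjoin eight variables $x_i,x_i'$, and let these act on a free $D_1$-module by the matrices of Proposition \ref{matrices}, evaluated at $y_1,\dots,y_4$ and $\iota_j$. Let $N_1$ be the tensor product over $D_1$ of all these modules. Then (1) holds.

For each triple, the elements $g$, $x_i^q+px_i'$ and $g'-(y_1y_2y_3y_4)^b\iota_j$ belong to $I$. As $y_i^q\in(p)+J$, equation \eqref{ghost} gives
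$$p\,\iota_j(y_1y_2y_3y_4)^b\in-g^q+pI+JI.$$
Add these relations, with signs, over the terms attached to $\rho$. Since $p\iota_j\in I$, we obtain
$$p\,\iota_j\rho\in\sum\pm g^q+p\,a_{j,\rho}+JI$$
for some $a_{j,\rho}\in I$. Let $Z$ consist of all the $g$ and all the $a_{j,\rho}$. The remaining monomial generators of $K$ lie in $J$, and $p\iota_jJ\subseteq JI$. This proves (2).
\end{proof}

\begin{rmk}
This is the step which needs mixed characteristic. Suppose that $\ZZ$ and $p$ were replaced by a polynomial ring over a field and its variable $\pi$. Differentiating (2) with respect to $\pi$ would give $\iota_jK\subseteq I+J+(\pi)$, contradicting (1).
\end{rmk}

\section{A module whose relations come from two equations}\label{linear}

Let $d\geq1$ satisfy $7d+2\leq\binom{2k}{k}$. Choose distinct $k$-element subsets $S_0,\dots,S_{7d+1}$ of $\{1,\dots,2k\}$, and put
$$\nu_s=\sum_{i=1}^c\prod_{j\in S_s}v_{ij},\qquad\kappa_s=\prod_{j\in S_s}\iota_j,\qquad\fj=(\iota_j^2:j)+(\iota)^{k+1}.$$
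Then $K\nu_s\subseteq J$ and $(\iota)\kappa_s\subseteq\fj$. The ring $\Gamma=\ZZ[u,\iota]/(J+\fj)$ is finite free over $\ZZ$.

\begin{lem}\label{embed}
The map $\Gamma^{7d+2}\to\Gamma^2$ which sends the $s$-th basis vector to $(\nu_s,\kappa_s)$ has kernel $(\iota)K\,\Gamma^{7d+2}$, and its cokernel has no $p$-torsion.
\end{lem}

\begin{proof}
We compute the kernel with coefficients in $\ZZ$ and in $\FF_p$ at once. Both assertions follow from this, since the induced map on $(\Gamma/(\iota)K\Gamma)^{7d+2}$ is then injective and remains so modulo $p$.

Let the $f_s$ be linear combinations of squarefree monomials of degree less than $c$ in the $v$'s. Let $m$ be such a monomial. There is an $i$ such that no $v_{ij}$ divides $m$. Because $k\geq c$, the coefficient of $m\prod_{j\in S_s}v_{ij}$ in $\sum f_{s'}\nu_{s'}$ equals the coefficient of $m$ in $f_s$. This product is not in $J$. As $\Gamma$ is free over $\ZZ[v]/J$, it follows that the first component of our map has kernel $K\Gamma^{7d+2}$.

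The $\kappa_s$ are distinct monomials outside $\fj$, so the second component has kernel $(\iota)\Gamma^{7d+2}$. Finally $K\Gamma\cap(\iota)\Gamma=(\iota)K\Gamma$, since these are monomial ideals in disjoint sets of variables.
\end{proof}

Adjoin variables $z_i,\epsilon_i,\epsilon_i'$ for $0\leq i\leq d$ and $\tau_s$ for $0\leq s\leq7d+1$. Set
$$C=\ZZ[u,\iota,z,\epsilon,\epsilon',\tau],\qquad\fb=(z)+\fj C,$$
$$h=\sum_iz_i\epsilon_i,\qquad G=\sum_iz_i\epsilon_i'-\sum_s\kappa_s\tau_s.$$
Observe that $h\in\fb$ and $\iota_jG\in\fb$, and that $G$ is nilpotent modulo $\fb$.

\begin{prop}\label{model}
There is a finitely generated $C$-module $W$ with the following properties.
\begin{enumerate}
\item $W$ is killed by $J$, $h$, $KG$, $(\epsilon,\epsilon',\tau)^2$ and $(z)^{e(d)}$, where the integer $e(d)$ depends only on $d$.
\item $W/\fb W$ has no $p$-torsion, and $W$ is nonzero modulo $p$ and all the variables.
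\item $\Tor_1^C(W,C/\fb)\subseteq\fb\tensor_CW$ is generated by the elements $h\tensor w$ and $\rho\,\iota_jG\tensor w$, where $w\in W$, $\rho\in K$ and $1\leq j\leq2k$.
\item In $\fb\tensor_CW$ we have $z_i\tensor GW\subseteq h\tensor W$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The presentation.} Let $A=\ZZ[u,\iota,z]/J$. For $j\geq0$ let $H_j$ be the free $A$-module with basis $e_0,\dots,e_j$. For $0\leq i\leq l$ define $\pi_i:H_{j+l}\to H_j$ by $\pi_i(e_s)=e_{s-i}$, where basis vectors with index out of range are zero. Then $\pi_i\pi_{i'}=\pi_{i+i'}$. Hence the maps
$$\zeta=\sum_{i=0}^dz_i\pi_i:H_{j+d}\to H_j$$
commute with the $\pi_i$.

Put $a=5d+1$. The map $\psi=(\pi_0,\pi_{3d}):H_{a+3d}\to H_a^2$ sends the basis vectors to nonzero vectors with entries $0,1$ and disjoint supports. So it has a left inverse $\psi'$, and its cokernel is free of rank $a+1-3d=2(d+1)$. Choose $\beta_0,\dots,\beta_d:H_a^2\to A^2$ such that $\beta_i\psi=0$ and $(\beta_0,\dots,\beta_d)$ is surjective. Define $\alpha:H_{a+2d}\to A^2$ by $\alpha(e_s)=(\nu_s,\kappa_s)$.

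Let $F=H_{a+2d}\oplus H_a^2\oplus A^2$, with elements written $(m;n;f)$. Let $U\subseteq F$ be generated by
\begin{align*}
R_1(m)&=(\zeta m;\ -\psi m;\ 0), & m&\in H_{a+3d},\\
R_2(m)&=(0;\ (\zeta^2m,0);\ 0), & m&\in H_{a+2d},\\
R_3(m)&=(0;\ (0,\zeta^2m);\ -\alpha m), & m&\in H_{a+2d},
\end{align*}
together with $U_4=0\oplus0\oplus(z)A^2$. We set $W=F/U$.

\emph{The action of $C$.} Define $A$-linear endomorphisms of $F$ by
\begin{align*}
\epsilon_i(m;n;f)&=(0;\ (\zeta\pi_im,0);\ \beta_in),\\
\epsilon_i'(m;n;f)&=(0;\ (0,\zeta\pi_im);\ \alpha\pi_i\psi'n),\\
\tau_s(m;n;f)&=(0;\ 0;\ (0,m_s)),
\end{align*}
where $m_s$ is the coefficient of $e_s$ in $m$. We have $\epsilon_iR_1(m)=R_2(\pi_im)$, $\epsilon_i'R_1(m)=R_3(\pi_im)$ and $\tau_sR_1(m)\in U_4$. The other generators of $U$ lie in
$$F'=0\oplus(z)H_a^2\oplus A^2.$$
Each of our endomorphisms sends $F$ into $F'$ and $F'$ into $U_4$. Therefore they preserve $U$, and the product of any two of them is zero on $W$. This makes $W$ a $C$-module.

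\emph{Proof of (1).} On $F$ we have
\begin{equation}\label{haction}
\sum_iz_i\epsilon_i(m;n;f)=R_2(m)+\Bigl(0;\ 0;\ \sum_iz_i\beta_in\Bigr),
\end{equation}
so $hW=0$. Using $R_3(m)$, we find that in $W$
\begin{equation}\label{Gaction}
G\,(m;n;f)=\Bigl(0;\ 0;\ \bigl(\textstyle\sum_s\nu_sm_s,\,0\bigr)\Bigr).
\end{equation}
Hence $KGW=0$.

The matrix of $\zeta$ is defined over $\ZZ[z]$ and is the transpose of multiplication by a polynomial with coefficients $z_0,\dots,z_d$. It is thus surjective over the residue field of every prime not containing $(z)$. So its cokernel is killed by a power of $(z)$ which depends only on $d$ and the size of the matrix. Filter $W$ by the images of $A^2$ and $H_a^2\oplus A^2$. The successive quotients are homomorphic images of $(A/(z))^2$, $(\coker\zeta^2)^2$ and $\coker\zeta$. This gives the integer $e(d)$.

\emph{Proof of (2).} Modulo $\fb$ the map $\zeta$ vanishes, so as a $\Gamma$-module
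$$W/\fb W\cong\Gamma^{7d+2}\oplus\coker(\psi\tensor\Gamma)\oplus\coker(\alpha\tensor\Gamma).$$
This has no $p$-torsion by Lemma \ref{embed}. The images of $\epsilon,\epsilon',\tau$ lie in the last summand, so $W$ is nonzero modulo $p$ and all the variables.

\emph{Proof of (3) and (4).} The ideal $\fb$ is extended from an ideal $\fb_0$ of $\ZZ[\iota,z]$, and both $C$ and $F$ are flat over that ring. Consequently
$$\fb\tensor_CW=\fb_0F/\fb_0U,\qquad\Tor_1^C(W,C/\fb)=(U\cap\fb_0F)/\fb_0U.$$
By \eqref{haction} and the surjectivity of $(\beta_0,\dots,\beta_d)$, the submodule $h\tensor W$ contains the classes of all $R_2(m)$ and of all elements of $U_4$. Together with \eqref{Gaction} this proves (4).

It remains to consider an element $R_1(m')+R_3(m)$ lying in $\fb_0F$. Then $\psi m'$ and $\alpha m$ vanish modulo $\fb_0$. Since $\psi$ is split injective, $m'\in\fb_0H_{a+3d}$. By Lemma \ref{embed}, $m\in(\fb_0+(\iota)K)H_{a+2d}$. So the class of our element is a sum of classes $\rho\,\iota_jR_3(m'')$ with $\rho\in K$. As $\rho\nu_s=0$ in $A$, such a class is exactly $\rho\,\iota_jG\tensor(m'';0;0)$.
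\end{proof}

\section{Non-rigid modules over hypersurfaces}\label{main}

The generators in Proposition \ref{model}(3) are of two kinds. Imposing $h=0$ kills the first kind. Imposing $G=p$ allows Corollary \ref{relation} to kill the second.

\begin{thm}\label{small}
Let $p$ be a prime and $t\geq2$. There are a ramified regular local ring $Q$, essentially of finite type over $\ZZ$ and with residue field $\FF_p$, a normal hypersurface domain $R=Q/(h)$ of mixed characteristic, and nonzero finitely generated $R$-modules $M,N$ such that:
\begin{enumerate}
\item $M$ has finite length.
\item $N$ is Cohen-Macaulay and $\dim N\leq\dim R-t$.
\item $\Tor_1^R(M,N)=0$ and $\Tor_2^R(M,N)\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The parameters.} Let $r=2^{c+1}k(2kc)^c$ and $d=11r+t$. These are polynomials in $k$ and do not involve $q$. First choose $k\geq c$ so large that $7d+2\leq\binom{2k}{k}$. Then choose a power $q\geq p^4$ of $p$ with $q>e(d)$. Let $P_1,N_1,I,Z$ be as in Corollary \ref{relation}, and let $W$ be as in Proposition \ref{model}.

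\emph{The rings.} Let $P=P_1[T_1,\dots,T_t,\epsilon,\epsilon',\tau]$, and let $\fm$ be the ideal generated by $p$ and all the variables. Corollary \ref{relation}(1) shows that $I\subseteq\fm$. Make a list of the following elements:
\begin{itemize}
\item the elements of $Z$;
\item for each of the further variables of $P_1$, a power of it lying in $I$;
\item the squares $\iota_j^2$ and the variables $T_1,\dots,T_t$.
\end{itemize}
There are at most $d$ of them. Pad the list with zeros, and define $C\to P$ by sending $z_0,\dots,z_d$ to its entries and every other variable to itself. The images of $G$ and $h$ lie in $\fm^2$. Put
$$Q=P_\fm/(p-G),\qquad R=Q/(h).$$
Then $Q$ is a ramified regular local ring, and the variables of $P$ form a regular system of parameters. The initial form of $h$ is $\sum\bar z_i\epsilon_i$, where the linear parts $\bar z_i$ do not involve $\epsilon,\epsilon'$ and include $T_1,\dots,T_t$. This is a split quadratic form of rank at least $4$. Hence the associated graded ring of $R$ is a normal domain, and so is $R$. The initial form of $p=G$ is $\sum\bar z_i\epsilon_i'$, so $p\neq0$ in $R$.

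\emph{The modules.} Let $M=W\tensor_CR$. It is nonzero by Proposition \ref{model}(2). By part (1) of that proposition and the choice of the list, every variable of $P$ acts nilpotently on $M$. So $M$ has finite length.

Put $D=C/\fb$ and $\bar D=D/(p-G)$. On both $D$ and $W/\fb W$, the element $p$ is a nonzerodivisor and $G$ is nilpotent. Hence $p-G$ is a nonzerodivisor on both. Since $\iota_jG\in\fb$, we have $p\iota_j=0$ in $\bar D$, so $\bar D$ is a $D_1$-algebra. Let
$$N=(N_1\tensor_{D_1}\bar D)_\fm,$$
where $P_1$ acts through $N_1$, the variables $\epsilon,\epsilon',\tau$ act through $\bar D$, and the $T_i$ act as zero. Every entry of our list kills $N$. Therefore the action of $C$ through $P$ agrees with its action through $\bar D$. In particular $p-G$ and $h$ kill $N$, so $N$ is an $R$-module. It is nonzero and flat over $\bar D$.

The ring $D$ is finite free over $\ZZ[u,\epsilon,\epsilon',\tau]$, so $\bar D$ is Cohen-Macaulay. It follows that $u,\epsilon,\epsilon',\tau$ is a regular sequence and a system of parameters on $N$. As $P$ has at least $t+1$ other variables, (2) follows.

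\emph{Vanishing of $\Tor_1$.} Since $p-G$ is a nonzerodivisor on $D$ and on $W\tensor_CD$, the map $\Tor_1^C(W,D)\to\Tor_1^C(W,\bar D)$ is surjective. By flatness of $N$ over $\bar D$ and Lemma \ref{change}, the composite
$$\Tor_1^C(W,D)\tensor_DN\to\Tor_1^C(W,\bar D)\tensor_{\bar D}N\cong\Tor_1^C(W,N)\to\Tor_1^R(M,N)$$
is surjective. Let $\fa=\ann_RN$. For every $n\in N$, the map $D\to N$ sending $1$ to $n$ factors through $R/\fa$. So it is enough to show that
$$\Tor_1^C(W,D)\to\Tor_1^R(M,R/\fa)\subseteq\fa\tensor_RM$$
is zero.

We check this on the generators in Proposition \ref{model}(3). The elements $h\tensor w$ go to zero because $h=0$ in $R$. By Proposition \ref{model}(4) and the equation $G=p$, it follows that
$$z_i\tensor pM=0\quad\text{in }\fa\tensor_RM\quad\text{for all } i.$$
The element $\rho\,\iota_jG\tensor w$ goes to $p\,\iota_j\rho\tensor w$. Since $IR\subseteq\fa$, Corollary \ref{relation}(2) shows that this lies in
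$$\sum_{z\in Z}z\tensor z^{q-1}M\ +\ \sum_{z\in Z}z\tensor pM\ +\ \sum_{f\in I}f\tensor JM.$$
Each $z\in Z$ is one of the $z_i$. So the first sum is zero because $q-1\geq e(d)$, and we have just seen that the second is zero. The third is zero because $JW=0$. Hence $\Tor_1^R(M,N)=0$.

\emph{Non-vanishing of $\Tor_2$.} Let $j=\pd_QN$, so that $j\geq2$. As $M$ has a nonzero socle, $\Tor_j^Q(M,N)\neq0$. Theorem \ref{regular} gives $\Tor_2^Q(M,N)\neq0$. By Proposition \ref{les} this module embeds in $\Tor_2^R(M,N)$.
\end{proof}

The case $i=1$ of the next result is the theorem stated in the introduction.

\begin{thm}\label{finitepd}
Let $p$ be a prime and $s\geq1$. There are a normal local hypersurface domain $R$ of mixed characteristic $(0,p)$ and an $R$-module $Y$ of finite length with the following property. For each $1\leq i\leq s$ there is a finitely generated torsion-free module $X_i$ such that
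$$\pd_RX_i=i+1,\qquad\Tor_i^R(X_i,Y)=0,\qquad\Tor_{i+1}^R(X_i,Y)\neq0.$$
\end{thm}

\begin{proof}
Apply Theorem \ref{small} with $t=s+2$, put $Y=M^\vee$, and use Lemma \ref{transpose}.
\end{proof}

\begin{rmk}
The pair $(X_1,Y)$ has one module of finite projective dimension and one of finite length. Its high $\Tor$ modules vanish, so $\theta^R(X_1,Y)=\eta_1^R(X_1,Y)=0$. This single pair therefore shows that admissibility is needed in all three rigidity theorems recalled in the introduction. In particular it is needed in Proposition 6.1, Theorem 6.3 and Corollaries 6.6 and 6.8 of \cite{Da2}. The example persists after completion.
\end{rmk}

\begin{rmk}
One can see where the proofs in the admissible case break down. For the pair in Theorem \ref{small}, Proposition \ref{les} shows that $\Tor_1^Q(M,N)$ is a quotient of $M\tensor_RN$. The full Euler characteristic over $Q$ is zero, because $M$ has finite length and $N$ is a torsion $Q$-module. Hence
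$$\sum_{j\geq2}(-1)^j\ell(\Tor_j^Q(M,N))=\ell(\Tor_1^Q(M,N))-\ell(M\tensor_RN)\leq0,$$
although $\Tor_2^Q(M,N)\neq0$. Over an unramified $Q$ this sum would be positive, by \cite{Li,Ho3}.
\end{rmk}

\section{Applications to tensor products and some questions}\label{apps}

Rigidity is not restored by asking both modules to have finite projective dimension.

\begin{cor}\label{both}
In the situation of Theorem \ref{finitepd} there is a finitely generated module $Y'$ with $\pd_RY'=\dim R$ such that $\Tor_i^R(X_i,Y')=0$ and $\Tor_{i+1}^R(X_i,Y')\neq0$ for $1\leq i\leq s$.
\end{cor}

\begin{proof}
As $R$ is Gorenstein, by \cite{ABu} there is an exact sequence $0\to Y\to Y'\to L\to0$ with $\pd_RY'<\infty$ and $L$ maximal Cohen-Macaulay or zero. Since $X_i$ has finite projective dimension, $\Tor_j^R(X_i,L)=0$ for $j>0$. Thus $\Tor_j^R(X_i,Y')\cong\Tor_j^R(X_i,Y)$ for $j>0$. Finally $Y'$ has depth zero, so $\pd_RY'=\dim R$.
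\end{proof}

Auslander introduced rigidity in order to study torsion in tensor products. Over a regular local ring, if $X\tensor_RX'$ is nonzero and torsion-free, then $\Tor_j^R(X,X')=0$ for $j>0$ and $\pd_RX+\pd_RX'=\pd_R(X\tensor_RX')$; see \cite{Au,Li}. Both conclusions fail for modules of finite projective dimension over a hypersurface.

\begin{cor}\label{tensor}
For every prime $p$ there are a normal local hypersurface domain $R$ of mixed characteristic $(0,p)$ and finitely generated torsion-free modules $X,X'$ such that $X\tensor_RX'$ is torsion-free, while
$$\Tor_1^R(X,X')\neq0\qquad\text{and}\qquad\pd_RX+\pd_RX'=\dim R+1.$$
\end{cor}

\begin{proof}
Take $X=X_1$ and $Y'$ from Corollary \ref{both}, and an exact sequence $0\to X'\to R^n\to Y'\to0$. Then $\pd_RX=2$ and $\pd_RX'=\dim R-1$. Since $\Tor_1^R(X,Y')=0$, the module $X\tensor_RX'$ embeds in the torsion-free module $X^n$. On the other hand $\Tor_1^R(X,X')\cong\Tor_2^R(X,Y')\neq0$.
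\end{proof}

Our rings have very large dimension, and we have made no attempt to optimize the parameters.

\begin{ques}
What is the smallest dimension of a hypersurface with a non-rigid module of finite projective dimension? Can such a hypersurface have an isolated singularity?
\end{ques}

Over a complete intersection of codimension $n$, the vanishing of $n+1$ consecutive $\Tor$ modules forces all later ones to vanish \cite{Mu,Li}. In the admissible case $n$ of them suffice when $n\geq1$ and one module has finite projective dimension \cite[Corollary 6.8]{Da2}. Theorem \ref{finitepd} shows that this improvement is lost in the ramified case for $n=1$.

\begin{ques}
For each $n\geq2$, is there a complete intersection of codimension $n$, with modules $X,Y$ such that $X$ has finite projective dimension and $n$ consecutive vanishing modules $\Tor_j(X,Y)$ are followed by a nonzero one?
\end{ques}

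\end{document}
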